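# Stability and Breakup of Matched Pulses in a Three-Level System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear stability of matched pulses in a Λ-medium with equal oscillator strengths is determined for an arbitrary atomic line shape. On a constant control field $\Omega_0$ the pulses are labelled by a complex number $\mu$ whose real part is the inverse duration. We prove that a pulse is orbitally stable if and only if $|\mu|<\Omega_0$. In particular, the Hioe–Grobe pulse $\mu=\Omega_0$ is unstable. In the stable case the deviation is bounded for all time by a constant multiple of the initial one. This bound extends to any number of slow pulses on a time-dependent control field, which may be switched off and on. For $|\mu|>\Omega_0$ we show that every small perturbation stays forever close to the family of breakup solutions found by Park and Shin. The proofs use the Bäcklund transformation and a positive conserved energy of the dark state.

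## 1. Introduction

Two fields driving the two transitions of a Λ-medium can travel together without change of shape. Such matched pulses were found by Hioe and Grobe [2]. Park and Shin [1] applied a Bäcklund transformation (BT) to a constant field and obtained a larger family, in which a matched pulse may emit or absorb a soliton moving with the velocity of light. They left the stability of these solutions open. The exact solutions have since been extended in several directions. Leonhardt [3] and Rybin, Vadeiko and Bishop [4] constructed slow-light solitons steered by a time-dependent control field. Li, Biondini and Kovačič [5] developed the inverse scattering transform on a nonzero background with inhomogeneous broadening and gave $N$-soliton formulas. Stability has been examined numerically [6], and in Ref. [5] through the growth or decay of the reflection coefficients. We know of no result which controls the nonlinear evolution of an arbitrary small perturbation of a matched pulse.

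In this paper, we solve this problem. We show that slow matched pulses, and their $N$-fold superpositions, are orbitally stable under perturbations of both fields and of the atoms. On a constant control field all other matched pulses are unstable, and the boundary is the circle $|\mu|=\Omega_0$ for every line shape. We also find what happens to a fast pulse, $|\mu|>\Omega_0$. Whatever the small perturbation, the solution remains near the breakup family of Ref. [1], so this breakup is the only instability. The precise statements are Theorems 1–3 of Sec. 4.

The idea of removing a soliton by a BT, following the small remainder and restoring the soliton is taken from Mizumachi and Pelinovsky [7]; see also [8, 9]. Two further difficulties arise here. The control field does not decay, and we can bound its perturbation only in the uniform norm. Also, the linear problem has three competing exponents, and their order decides stability. We treat both with exponential dichotomies [10] and an Evans function [11].

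## 2. Dark states of the Λ-system

We set the velocity of light to one and write $\partial=\partial_t$, $\bar\partial=\partial_t+\partial_x$. Level three is the upper level, $\Omega_1$ is the control field and $\Omega_2$ is the probe. The atomic detuning $\Delta$ is distributed according to an arbitrary probability measure $\nu$ on $\mathbb R$, and $\langle\cdot\rangle$ denotes the average. Let $\rho=cc^\dagger$, $|c|=1$, be the density matrix, and let $\Pi_j=e_je_j^T$. With oscillator strength $s>0$ the equations are

$$
\partial\rho=[iQ-i\Delta\Pi_3,\rho],\qquad \bar\partial\Omega_j=-is\langle\rho_{j3}\rangle,\qquad
Q=\begin{pmatrix}0&0&\Omega_1\\0&0&\Omega_2\\ \Omega_1^*&\Omega_2^*&0\end{pmatrix}. \tag{1}
$$

For $\nu=\delta_0$ this is the system of Ref. [1]. Using the Hilbert–Schmidt norm for matrices, define

$$
\mathcal E=|\Omega_2|^2+s\langle1-\rho_{22}\rangle=|\Omega_2|^2+\tfrac s2\langle|\rho-\Pi_2|^2\rangle,\qquad E=\int\mathcal E\,dx. \tag{2}
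$$

A *state* is a pair $u=(\Omega,\rho)$, continuous in $x\in\mathbb R$ and measurable in $\Delta$, with $\Omega_1$ bounded and $E<\infty$. The distance between states is

$$
d(\tilde u,u)=\|\tilde\Omega_1-\Omega_1\|_{L^\infty}+\|\tilde\Omega_2-\Omega_2\|_{L^2}+\|\tilde\rho-\rho\|_{L^2(dx\,d\nu)}. \tag{3}
$$

We write $d_J$ when $x$ is restricted to an interval $J$.

Each state generates a unique global solution with $\Omega,\rho,\bar\partial\Omega,\partial\rho$ continuous. Indeed, the first equation in (1) gives $\rho$ through a unitary propagator which is Lipschitz in $\Omega$, uniformly in $\Delta$. The second is then a Volterra equation along light rays, solved by Picard iteration on each triangle of dependence.

For any bounded continuous function $w$, the *dark state*

$$
u_w:\qquad \Omega_1=w(x-t),\quad\Omega_2=0,\quad\rho=\Pi_2
$$

is a solution. Its stability follows from the next estimate.

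**Lemma 1.** Let $E_\xi=\int_\xi^\infty\mathcal E(x,0)\,dx$. For all $\xi\in\mathbb R$ and $t\ge0$,

$$
\int_{\xi+t}^\infty\mathcal E(x,t)\,dx+s\int_0^t\langle1-\rho_{22}\rangle(\xi+t',t')\,dt'\le E_\xi,\qquad
|\Omega_1(\xi+t,t)-\Omega_1(\xi,0)|\le\tfrac12E_\xi. \tag{4}
$$

*Proof.* Eq. (1) gives $\bar\partial|\Omega_2|^2+s\,\partial\langle1-\rho_{22}\rangle=0$. Integrate this over the trapezoid $0\le t'\le t$, $\xi+t'\le x\le L$. Drop the nonnegative flux $\int|\Omega_2(L,t')|^2dt'$ and let $L\to\infty$. This is the first inequality. The second follows by integrating the equation for $\Omega_1$ along the ray, since $|\rho_{13}|\le\frac12(1-\rho_{22})$. ∎

Thus a solution which starts within a small distance $\epsilon$ of $u_w$ remains within $C\epsilon$ of it for all $t\ge0$.

## 3. Bäcklund transformation

For $\operatorname{Re}k\ne0$, Eq. (1) is the consistency condition of the linear problem

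$$
\partial\psi=U(k)\psi,\quad\bar\partial\psi=V(k)\psi,\qquad U=iQ-k\Pi_3,\quad V=-s\Big\langle\frac{\rho}{k-i\Delta}\Big\rangle. \tag{5}
$$

At fixed time it reads $\psi'=A(k;u)\psi$, where $A=V-U$ and the prime denotes $\partial_x$. Every solution of this equation at $t=0$ extends to a solution of (5). Each of $U,V,A$ has the symmetry $A(k)^\dagger=-A(-k^*)$.

Let $\psi\neq0$ solve (5) at $k=\eta$, and put

$$
P=P_\psi=\frac{\psi\psi^\dagger}{|\psi|^2},\qquad P^\perp=I-P,\qquad b(k)=\frac{k-\eta}{k+\eta^*},\qquad D(k)=P^\perp+b(k)P.
$$

The BT $\hat u=\mathsf B(\eta,P)u$ is

$$
\hat\Omega_j=\Omega_j-2i(\operatorname{Re}\eta)P_{j3},\qquad\hat\rho=D(i\Delta)\rho D(i\Delta)^\dagger. \tag{6}
$$

This is the transformation of Ref. [1], written for a general line shape. We verify it because several intermediate identities are needed later.

Let $(\delta,Z)$ stand for $(\partial,U)$ or $(\bar\partial,V)$. Then $\delta P=P^\perp Z(\eta)P-PZ(-\eta^*)P^\perp$, so that

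$$
\begin{aligned}
\hat Z:=(\delta D)D^{-1}+DZD^{-1}={}&P^\perp ZP^\perp+PZP+b^{-1}P^\perp[Z+(b-1)Z(\eta)]P\\
&+P[bZ-(b-1)Z(-\eta^*)]P^\perp .
\end{aligned}\tag{7}
$$

Now use the identities

$$
\frac{k+(b-1)\eta}{b}=k+2\operatorname{Re}\eta,\qquad bk+(b-1)\eta^*=k-2\operatorname{Re}\eta,
$$

$$
\frac1b\Big[\frac1{k-i\Delta}+\frac{b-1}{\eta-i\Delta}\Big]=\frac{b(i\Delta)^{-1}}{k-i\Delta},\qquad
\frac b{k-i\Delta}+\frac{b-1}{\eta^*+i\Delta}=\frac{b(i\Delta)}{k-i\Delta}.
$$

They show that $\hat U,\hat V$ are the matrices (5) of $\hat u$. Hence $\delta D=\hat ZD-DZ$, also at $k=\eta$. For $Z=U$ and $k=i\Delta$ this gives the equation for $\hat\rho$. For $Z=V$ and $k\to+\infty$ it gives

$$
2\operatorname{Re}\eta\;\bar\partial P=s\langle\hat\rho-\rho\rangle, \tag{8}
$$

which implies the equation for $\hat\Omega$. So $\hat u$ is a solution, and $D(k)$ maps solutions of the linear problem of $u$ to those of $\hat u$.

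Letting $k\to-\eta^*$ in (7) gives $\hat Z(-\eta^*)P=[P^\perp Z(\eta)-PZ(\eta)^\dagger]P$. This says that $\psi/|\psi|^2$ solves the linear problem of $\hat u$ at $-\eta^*$. By (6), $\mathsf B(-\eta^*,P)\hat u=u$.

The $(2,2)$ entry of $\partial D=\hat UD-DU$, with (6), gives $2\operatorname{Re}\eta\,\partial P_{22}=|\hat\Omega_2|^2-|\Omega_2|^2$. Combining this with (8), we obtain

$$
\hat{\mathcal E}=\mathcal E-2\operatorname{Re}\eta\;P_{22}'. \tag{9}
$$

To estimate the BT, we use two norms for matrix functions on an interval:

$$
\|M\|_{\mathcal A}=\|M\|_{L^\infty}+\|[M,\Pi_2]\|_{L^2},\qquad
\|M\|_{\mathcal B}=\|M\|_{L^\infty+L^2}+\|[M,\Pi_2]\|_{L^2}.
$$

By the Leibniz rule for commutators, multiplication is bounded from $\mathcal A\times\mathcal A$ to $\mathcal A$, and from $\mathcal A\times\mathcal B$ and $\mathcal B\times\mathcal A$ to $\mathcal B$. If $W\in\mathcal A$ has a bounded inverse, then $W^{-1}\in\mathcal A$. For rank-one projectors $\pi$, the map

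$$
(W,\pi)\mapsto W\pi W^\dagger/\operatorname{tr}(W\pi W^\dagger) \tag{10}
$$

is therefore Lipschitz in $\mathcal A$ as long as $W,W^{-1},\pi$ stay bounded in $\mathcal A$. For $P\in\mathcal A$, formula (6) maps states to states.

**Lemma 2.** Suppose that $E(u)$, $\|P\|_{\mathcal A}$ and $\|\tilde P\|_{\mathcal A}$ are bounded, and that $\eta,\tilde\eta$ lie in a compact set off the imaginary axis. Then, on any interval,

$$
\|A(\tilde\eta;\tilde u)-A(\eta;u)\|_{\mathcal B}\le C\big(d(\tilde u,u)+|\tilde\eta-\eta|\big),
$$

$$
d\big(\mathsf B(\tilde\eta,\tilde P)\tilde u,\mathsf B(\eta,P)u\big)\le C\big(d(\tilde u,u)+|\tilde\eta-\eta|+\|\tilde P-P\|_{\mathcal A}\big).
$$

*Proof.* The first bound, and the field part of the second, can be read off from (5) and (6). For the atoms, $H=D(i\Delta)^\dagger\tilde D(i\Delta)$ is unitary, and $\|H-I\|_{\mathcal A}\le C(|\tilde\eta-\eta|+\|\tilde P-P\|_{\mathcal A})$ uniformly in $\Delta$. The transformed density matrices differ by at most $|\tilde\rho-\rho|+|[H,\rho]|$. It remains to write $[H,\rho]=[H-I,\rho-\Pi_2]+[H-I,\Pi_2]$. ∎

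## 4. Matched pulses

Let $\operatorname{Re}\eta>0$. One solution of (5) for the dark state $u_w$ is

$$
f_2=e^{-\gamma x}e_2,\qquad\gamma(\eta)=s\big\langle(\eta-i\Delta)^{-1}\big\rangle,\qquad\operatorname{Re}\gamma>0.
$$

The solutions with zero second component are functions of $\xi=x-t$, and their other two components obey

$$
\frac{df}{d\xi}=\begin{pmatrix}0&-iw\\-iw^*&\eta\end{pmatrix}f. \tag{11}
$$

Writing $f\propto(1,0,im)^T$, we have

$$
\frac{dm}{d\xi}=\eta m-w^*-wm^2,\qquad\frac{d\ln|f|}{d\xi}=\operatorname{Re}\eta\,\frac{|m|^2}{1+|m|^2}\ge0. \tag{12}
$$

We call $\eta$ *regular* for $w$ if (11) has solutions $f_1,f_3$ whose angle is bounded away from zero and which satisfy, for some $\kappa,K>0$,

$$
\frac{|f_3(\xi)|}{|f_1(\xi)|}\ge e^{\kappa(\xi-\xi_0)-K}\,\frac{|f_3(\xi_0)|}{|f_1(\xi_0)|}\qquad(\xi\ge\xi_0).
$$

Every $\eta$ with $\operatorname{Re}\eta>2\sup|w|$ is regular, however $w$ varies. To see this, choose $r<1$ with $(1+r^2)\sup|w|<r\operatorname{Re}\eta$. By (12), $|m|$ increases on both circles $|m|=r$ and $|m|=1/r$. The disc $|m|\le r$ is thus invariant backward, and the disc $|m|\ge1/r$ of the Riemann sphere is invariant forward. By compactness each contains an orbit defined for all $\xi$. These give $f_1$ and $f_3$, and the second equation in (12) separates their growth rates.

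Dressing $u_w$ with $f_2+af_1$, $a\ne0$, gives a *slow pulse*, which is the slow-light soliton of Refs. [3, 4]. More generally, take distinct regular values $\eta_1,\dots,\eta_N$ and put $\varphi_j=f_2+a_jf_1$ at $k=\eta_j$. Starting from $u_0=u_w$ and $G_0=I$, define

$$
P_j=P_{G_{j-1}(\eta_j)\varphi_j},\qquad u_j=\mathsf B(\eta_j,P_j)u_{j-1},\qquad G_j(k)=D_j(k)G_{j-1}(k). \tag{13}
$$

The result $u^a=u_N$ is the $N$-pulse solution. The parameters $a\in(\mathbb C\setminus0)^N$ fix the positions and phases of the pulses.

**Theorem 1.** Let $w$ be bounded and continuous, and let $\eta_1,\dots,\eta_N$ be distinct and regular. For every $a^0$ there are $\epsilon_0,C>0$ such that each solution with $\epsilon=d(u(0),u^{a^0}(0))\le\epsilon_0$ satisfies

$$
\inf_a d(u(t),u^a(t))\le C\epsilon\qquad\text{for all }t\ge0.
$$

Next let $w=\Omega_0>0$ be constant, and write $\eta=\mu+\mu_1$ with $\mu_1=\Omega_0^2/\mu$ and $\operatorname{Re}\mu>0$. Eq. (11) has the solutions $e^{\mu\xi}(\Omega_0,0,i\mu)^T$ and $e^{\mu_1\xi}(\Omega_0,0,i\mu_1)^T$. Set $R^2=\Omega_0^2+|\mu|^2$, and dress with $f_2+aR^{-1}e^{\mu\xi}(\Omega_0,0,i\mu)^T$. Since $\operatorname{Re}\eta=R^2\operatorname{Re}\mu/|\mu|^2$, Eq. (6) gives the matched pulse

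$$
\Omega_1=\frac{\Omega_0}\mu\big(i\operatorname{Im}\mu-\operatorname{Re}\mu\,\tanh\Sigma\big),\qquad
\Omega_2=-\frac{R\operatorname{Re}\mu}{\mu}\,e^{-i\phi}\operatorname{sech}\Sigma, \tag{14}
$$

where $e^{\Sigma+i\phi}=a\,e^{\mu(x-t)+\gamma x}$. Its velocity is $v=\operatorname{Re}\mu/\operatorname{Re}(\mu+\gamma)$.

Because $\operatorname{Re}\mu_1=(\Omega_0^2/|\mu|^2)\operatorname{Re}\mu$, the value $\eta$ is regular whenever $|\mu|\ne\Omega_0$. For $|\mu|<\Omega_0$ the pulse (14) is built from $f_1$ and is slow. For $|\mu|>\Omega_0$ it is built from $f_3$, and we call it *fast*. For a sharp line and real $\mu$,

$$
v=\frac{\mu^2+\Omega_0^2}{s+\mu^2+\Omega_0^2},
$$

and $\mu=\Omega_0$ is the pulse identified in Ref. [1] with that of Hioe and Grobe.

We call the pulse (14) *orbitally stable* if every solution starting sufficiently close to it remains, for all $t\ge0$, within any prescribed distance of the set of pulses with the same $\mu$ and arbitrary $a$.

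**Theorem 2.** For every line shape, the pulse (14) is orbitally stable if and only if $|\mu|<\Omega_0$. If $|\mu|\ge\Omega_0$, there are solutions starting arbitrarily close to it for which

$$
\liminf_{t\to\infty}\ \sup_x|\Omega_1(x,t)|\ge\Omega_0+\tfrac12\operatorname{Re}\eta. \tag{15}
$$

All pulses (14) have $|\Omega_1|\le\Omega_0$, so these solutions leave a fixed neighborhood of every matched pulse on this background.

Finally, for any $w$ and any regular $\eta$, define the *breakup family*

$$
u^{(a_1,a_3)}=\mathsf B(\eta,P_\psi)u_w,\qquad\psi=f_2+a_1f_1+a_3f_3,\quad a_3\ne0. \tag{16}
$$

For constant $w$ and a sharp line, this is the solution of Ref. [1]. If $a_1=0$, it is the fast pulse. If $a_1\neq0$, it splits at late times into a slow pulse, located where $|a_1f_1|\sim|f_2|$, and a light-velocity soliton, located where $|a_1f_1|\sim|a_3f_3|$.

**Theorem 3.** Let $u^0$ be a member of the family (16), for instance a fast pulse. For every $\delta>0$ there is $\epsilon>0$ such that $d(u(0),u^0(0))\le\epsilon$ implies

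$$
\inf_{a_1,\ a_3\ne0}d\big(u(t),u^{(a_1,a_3)}(t)\big)\le\delta\qquad\text{for all }t\ge0.
$$

## 5. Perturbation of the linear problem

A *frame* for $\psi'=A\psi$ on an interval is a locally absolutely continuous matrix $S$, with $S,S^{-1}\in\mathcal A$, such that $S^{-1}(AS-S')=\Lambda=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ and

$$
\operatorname{Re}\int_{x_0}^x(\lambda_1-\lambda_2)\ge\kappa(x-x_0)-K,\qquad
\operatorname{Re}\int_{x_0}^x(\lambda_3-\lambda_1)\ge\kappa(x-x_0)-K\qquad(x\ge x_0). \tag{17}
$$

The solutions are then $\psi=Sy$ with $y_j=\alpha_j\exp\int_0^x\lambda_j$. The three modes, in order of increasing growth rate, have indices $2,1,3$.

At a regular $\eta$ the dark state $u_w(t)$ has the frame

$$
S_w=\big(f_1/|f_1|,\ e_2,\ f_3/|f_3|\big),
$$

with $\lambda_2=-\gamma$ and $\lambda_j=(\ln|f_j|)'\ge0$ for $j=1,3$. Its constants do not depend on $t$. In this section $C$ depends only on $\kappa$, $K$ and $\|S^{\pm1}\|_{\mathcal A}$.

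**Lemma 3.** If $A$ has a frame $S$ and $\epsilon=\|B\|_{\mathcal B}$ is small, then $A+B$ has a frame $\tilde S$, analytic in $B$, with

$$
\|\tilde S-S\|_{\mathcal A}\le C\epsilon,\qquad\Big|\int_{x_0}^x(\tilde\lambda_j-\lambda_j)\Big|\le C\epsilon(1+|x-x_0|). \tag{18}
$$

*Proof.* Replacing $B$ by $S^{-1}BS$, we may take $S=I$. Seek $\tilde S=T=I+Y$, with $Y$ off-diagonal and $\tilde\Lambda=\Lambda+\operatorname{diag}(BT)$. The equation for $Y$ is

$$
Y'=[\Lambda,Y]+BT-T\operatorname{diag}(BT),
$$

and its right side has zero diagonal. Solve each equation $Y_{jl}'=(\lambda_j-\lambda_l)Y_{jl}+F_{jl}$ by integrating from that end of the interval for which, by (17), the kernel is bounded by $Ce^{-\kappa|x-x_0|}$. By Young's inequality, this defines a bounded operator $\mathcal G$ from the off-diagonal part of $\mathcal B$ to $\mathcal A$.

The map $Y\mapsto\mathcal G[BT-T\operatorname{diag}(BT)]$ is polynomial in $(B,Y)$ and is a contraction on a ball of radius $C\epsilon$. Its fixed point is therefore analytic in $B$. The second estimate in (18) follows from the bound on $BT$ in $L^\infty+L^2$. It gives (17) for $\tilde\lambda_j$, with constants $\kappa/2$ and $K+1$. ∎

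The exponents in (18) may drift apart over long distances. The next lemma shows that this drift can be absorbed into the coefficients of the solution.

**Lemma 4.** In Lemma 3, let the interval be $\mathbb R$. Let $\tilde\psi=\tilde S\tilde y$ be a perturbed solution with $\tilde\alpha_2\ne0$ and $(\tilde\alpha_1,\tilde\alpha_3)\ne0$. Then there is an unperturbed solution $\psi=Sy$, with $\alpha_j=0$ exactly when $\tilde\alpha_j=0$, such that

$$
\|P_\psi\|_{\mathcal A}\le C,\qquad\|P_{\tilde\psi}-P_\psi\|_{\mathcal A}\le C\epsilon.
$$

The constant does not depend on the coefficients.

*Proof.* Suppose that $r=y_j/y_l$ and $\tilde r=\tilde y_j/\tilde y_l$ agree at a point $x_*$ and have modulus at most one there. On the side of $x_*$ where they decay, (17) and (18) give

$$
|r|+|\tilde r|\le Ce^{-\kappa|x-x_*|/2},\qquad|\tilde r-r|\le C\epsilon\,e^{-\kappa|x-x_*|/2}. \tag{19}
$$

Choose $x_0$ at which $|\tilde y_2|=\max(|\tilde y_1|,|\tilde y_3|)$. There are two cases.

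If $\tilde\alpha_3=0$ or $|\tilde y_3(x_0)|\ge|\tilde y_1(x_0)|$, take $y(x_0)=\tilde y(x_0)$. For $x\le x_0$ divide both vectors by their second component. For $x\ge x_0$ divide by the third component, or by the first if $\tilde\alpha_3=0$.

Otherwise choose $x_1>x_0$ at which $|\tilde y_3|=|\tilde y_1|$. Match $r_1=y_1/y_2$ to $\tilde r_1$ at $x_0$, and $r_3=y_3/y_1$ to $\tilde r_3$ at $x_1$. On $x\le x_0$, on $[x_0,x_1]$ and on $x\ge x_1$, represent the direction of $y$ respectively by

$$
(r_1,\,1,\,r_1r_3),\qquad(1,\,r_1^{-1},\,r_3),\qquad(r_3^{-1},\,r_1^{-1}r_3^{-1},\,1),
$$

and similarly for $\tilde y$.

In both cases, by (19), the representatives are bounded, have one entry equal to one, and differ by $O(\epsilon)$. Moreover, the first and third entries for $x\le x_0$, and the second entry for $x\ge x_0$, satisfy (19) with $x_*=x_0$. Hence $\|P_y\|_{\mathcal A}\le C$ and $\|P_{\tilde y}-P_y\|_{\mathcal A}\le C\epsilon$. The map (10) transfers these bounds to $\psi$ and $\tilde\psi$. ∎

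## 6. Stability of slow pulses

We first show that a pulse can be removed from any nearby state. Let $q$ be a dark state, or one of the solutions (13), at $t=0$. Let $G(k)$ be the corresponding product of dressing matrices, with $G=I$ for a dark state. Let $\eta$ be regular and different from the values already used. Put

$$
\psi=G(\eta)(f_2+a_1f_1+a_3f_3),\quad(a_1,a_3)\ne0,\qquad P=P_\psi,\qquad u^0=\mathsf B(\eta,P)q.
$$

By Lemma 4 with $B=0$, the map (10) and induction, $G^{\pm1}$ and $P$ belong to $\mathcal A$. In particular $S=G(\eta)S_w$ is a frame for $A(\eta;q)$, with the same $\lambda_j$ as $S_w$.

**Lemma 5.** Let $\epsilon=d(u,u^0)$ be small. Then $u=\mathsf B(\tilde\eta,\tilde P)\tilde q$, where $\tilde q$ is a state, $|\tilde\eta-\eta|\le C\epsilon$, and $\tilde P$ projects onto a solution of the linear problem of $\tilde q$ at $\tilde\eta$. Moreover:

(a) If $a_3=0$, then $\|\tilde P-P\|_{\mathcal A}+d(\tilde q,q)\le C\epsilon$.

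(b) If $a_3\ne0$, the same estimate holds on each half-line $(-\infty,X]$, with a constant depending on $X$. In addition, $\|\tilde P\|_{\mathcal A}\le C$ and $|E(\tilde q)-E(q)|\le C\epsilon$.

*Proof.* *Frames on the half-lines.* Let $p$ be the index of the dominant mode of $\psi$. Thus $p=2$ on $\mathbb R_-$. On $\mathbb R_+$ we have $p=1$ in case (a) and $p=3$ in case (b). On each half-line put

$$
n=\psi/|\psi|,\qquad F=ne_p^T+P^\perp S(I-\Pi_p).
$$

The other components of $S^{-1}n$ decay exponentially, so $ne_p^T$ and $F$ belong to $\mathcal A$. Also $|\det F|=|\det S|\,|(S^{-1}n)_p|$ is bounded below, so $F^{-1}\in\mathcal A$. Note that $n^\dagger F=e_p^T$.

Write $A^0=A(\eta;u^0)$ and $M=F^{-1}(A^0F-F')$. Since $D(\eta)=P^\perp$ maps solutions to solutions, $Me_j=\lambda_je_j$ for $j\ne p$. The remaining column is

$$
Me_p=F^{-1}\big[A^0-A(\eta;q)+(\ln|\psi|)'\big]n.
$$

Hence $M\Pi_p\in\mathcal B$. By (7), $PA^0P=PA(\eta;q)P$, so $M_{pp}=(\ln|\psi|)'$. The function $\ln|\psi|-\operatorname{Re}\int_0^x\lambda_p$ is bounded on the half-line, so the diagonal of $M$ satisfies (17).

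Use the operator $\mathcal G$ of Lemma 3 to solve

$$
Y_{jp}'=(\lambda_j-M_{pp})Y_{jp}+M_{jp}\qquad(j\ne p),
$$

and set all other entries of $Y$ to zero. Then $S^\pm=F(I+Y)$ is a frame for $A^0$ on $\mathbb R_\pm$, and

$$
e_p^T(S^\pm)^{-1}=n^\dagger. \tag{20}
$$

*The eigenvalue.* For $k$ near $\eta$, Lemmas 2 and 3 give frames $S^\pm(x;k,u)$ for $A(k;u)$. They are analytic in $k$ and Lipschitz in $u$. Define

$$
\Theta(k;u)=e_2^TS^-(0;k,u)^{-1}S^+(0;k,u)e_2.
$$

For $u=u^0$ we know a column solution $g$ of $g'=Ag$ and a row solution $h$ of $h'=-hA$:

$$
g=e^{-\gamma(k)x}D(k)G(k)e_2,\qquad h=e^{\gamma(k)x}e_2^TG(k)^{-1}\big[b(k)P^\perp+P\big].
$$

Both are analytic near $k=\eta$, and $hg=b(k)$. Neither vanishes at $k=\eta$, because there $h\psi=1$ and $\psi$ is not parallel to $Ge_2$.

We have $|g|\le Ce^{-\operatorname{Re}\gamma(k)x}$ on $\mathbb R_+$ and $|h|\le Ce^{\operatorname{Re}\gamma(k)x}$ on $\mathbb R_-$. By (17) and (18), for $k$ near $\eta$ these bounds exclude the modes of index $1$ and $3$. So $g(0)$ is a multiple of $S^+(0)e_2$, and $h(0)$ is a multiple of $e_2^TS^-(0)^{-1}$. Therefore $\Theta(k;u^0)$ equals $b(k)$ times a nonvanishing analytic factor, and it has a simple zero at $\eta$.

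Since $|\Theta(k;u)-\Theta(k;u^0)|\le C\epsilon$ on a fixed disc, Rouché's theorem gives a zero $\tilde\eta$ of $\Theta(\cdot;u)$ with $|\tilde\eta-\eta|\le C\epsilon$.

*The projector.* Write $\tilde S^\pm=S^\pm(\cdot;\tilde\eta,u)$. Let $\chi$ solve $\chi'=-\chi A(\tilde\eta;u)$ with $\chi(0)=e_2^T\tilde S^-(0)^{-1}$. Then $\chi^\dagger$ solves the linear problem of $u$ at $-\tilde\eta^*$. Put

$$
\tilde P=P_{\chi^\dagger},\qquad\tilde q=\mathsf B(-\tilde\eta^*,\tilde P)u.
$$

By Sec. 3, $u=\mathsf B(\tilde\eta,\tilde P)\tilde q$, and $\chi^\dagger/|\chi|^2$ solves the linear problem of $\tilde q$ at $\tilde\eta$.

On $\mathbb R_-$ the row $\chi$ is proportional to $e_2^T(\tilde S^-)^{-1}$. So (10), (18) and (20) give $\|\tilde P-P\|_{\mathcal A(\mathbb R_-)}\le C\epsilon$. On $\mathbb R_+$,

$$
\chi=\sum_j\beta_j\,e^{-\int_0^x\tilde\lambda_j}\,e_j^T(\tilde S^+)^{-1},\qquad\beta_j=\chi(0)\tilde S^+(0)e_j.
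$$

Here $\beta_2=\Theta(\tilde\eta;u)=0$. By (20), $\beta_p=1+O(\epsilon)$ and the remaining coefficient is $O(\epsilon)$. Thus $\tilde P$ is the image under (10) of a projector $\pi(x)$ with $\pi e_2=0$, and $\|\tilde P\|_{\mathcal A}\le C$.

In case (a), the ratio of the term $j=3$ to the term $j=1$ is $O(\epsilon)$ on all of $\mathbb R_+$, by (17). Hence $\|\pi-\Pi_1\|_{\mathcal A}\le C\epsilon$. In case (b), the ratio of the term $j=1$ to the term $j=3$ is at most $C_X\epsilon$ on $[0,X]$. This proves the estimates for $\tilde P$. Those for $\tilde q$ follow from Lemma 2, since $q=\mathsf B(-\eta^*,P)u^0$.

Finally, these representations show that $1-\tilde P_{22}\in L^1(\mathbb R_-)$ and $\tilde P_{22}\in L^1(\mathbb R_+)$. By (9), $\tilde P_{22}'\in L^1$. So $\tilde P_{22}$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$, and (9) gives $E(\tilde q)=E(u)-2\operatorname{Re}\tilde\eta$. Likewise $E(q)=E(u^0)-2\operatorname{Re}\eta$. Since $|E(u)-E(u^0)|\le C\epsilon$, the energy estimate follows. ∎

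**Proof of Theorem 1.** Apply Lemma 5(a) $N$ times. This writes $u(0)$ as an $N$-fold transform (13) of a state $\tilde q$ with $d(\tilde q,u_w(0))\le C\epsilon$. The parameters are $\tilde\eta_j=\eta_j+O(\epsilon)$. The dressing vectors, pulled back by $\tilde G_{j-1}(\tilde\eta_j)^{-1}$, are solutions $\tilde\varphi_j$ of the linear problem of $\tilde q$. By (10), $P_{\tilde\varphi_j}$ is within $C\epsilon$ of the projector onto $f_2+a_j^0f_1$.

Evolve $\tilde q$ by (1) and each $\tilde\varphi_j$ by (5). By uniqueness, the $N$-fold transform of $\tilde q(t)$ is $u(t)$. Lemma 1 gives $d(\tilde q(t),u_w(t))\le C\epsilon$ for all $t\ge0$. So at every time Lemma 3 applies to $B=A(\tilde\eta_j;\tilde q(t))-A(\eta_j;u_w(t))$, with constants independent of $t$.

We claim that at every time the coefficients of $\tilde\varphi_j$ satisfy

$$
\tilde\alpha_2\ne0,\qquad\tilde\alpha_1\ne0,\qquad\tilde\alpha_3=0. \tag{21}
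$$

As $x\to\pm\infty$, the direction of a solution approaches the column of $\tilde S$ belonging to its dominant mode. At $t=0$, the direction of $\tilde\varphi_j$ is within $C\epsilon$ of the second column of $S_w$ near $-\infty$, and of the first column near $+\infty$. The columns are uniformly separated, so (21) holds at $t=0$.

Condition (21) says that $\tilde\varphi_j$ has the largest of the three growth orders at $-\infty$ and the middle one at $+\infty$. Since $Q$ is Hermitian, the equation $\partial\psi=U\psi$ changes the length of any solution by a factor between $e^{-|\tilde\eta_j|t}$ and $e^{|\tilde\eta_j|t}$, uniformly in $x$. It therefore preserves the ordering of solutions by growth at either end. This proves (21) for all $t$.

Lemma 4 now provides $a_j(t)\ne0$ such that $P_{\tilde\varphi_j}$ is within $C\epsilon$, in $\mathcal A$, of the projector onto $f_2+a_j(t)f_1$. The latter projector is bounded in $\mathcal A$ independently of $t$ and $a_j(t)$. Because the $\eta_j$ are distinct, the same is true of $G_{j-1}(\eta_j)^{\pm1}$. Induction in (13), using (10) and Lemma 2, gives $d(u(t),u^{a(t)}(t))\le C\epsilon$. ∎

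## 7. Instability and breakup

**Proof of Theorem 2.** For $|\mu|<\Omega_0$, stability is the case $N=1$ of Theorem 1. For $|\mu|\ge\Omega_0$ we construct exact solutions which satisfy (15).

Take a control $w$ and a solution $f\propto(1,0,im)^T$ of (11), and dress $u_w$ with $f_2+f$. Along a ray $x-t=\xi_0$ we have $f_2\to0$ as $t\to\infty$. Hence

$$
\Omega_1\to w(\xi_0)-2\operatorname{Re}\eta\,\frac{m(\xi_0)^*}{1+|m(\xi_0)|^2}. \tag{22}
$$

For $m(\xi_0)=-1$ the limit is $w(\xi_0)+\operatorname{Re}\eta$. The pulse (14) itself has $m\equiv\mu/\Omega_0$. It therefore suffices to bring $m$ close to $-1$ at some point while changing the initial state only slightly.

First let $|\mu|>\Omega_0$. Keep $w=\Omega_0$ and take

$$
f=\frac aR\Big[e^{\mu\xi}(\Omega_0,0,i\mu)^T+\beta e^{\mu_1\xi}(\Omega_0,0,i\mu_1)^T\Big],\qquad\beta=-\frac\mu{\Omega_0}e^{-(\mu-\mu_1)L}.
$$

Then $m(-L)=-1$. Since $-\operatorname{Re}\gamma<\operatorname{Re}\mu_1<\operatorname{Re}\mu$, at $t=0$ the added term is at most $C|\beta|e^{-\kappa|x|}$ times the length of the original dressing vector. By Lemma 2 the initial distance from the pulse is $O(|\beta|)$, which tends to zero as $L\to\infty$. The peak (22) emerges when $|f_2|\sim|f|$ on the ray $\xi=-L$, that is, at

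$$
t=\sigma^{-1}\ln(1/|\beta|)+O(1),\qquad\sigma=(1-v)\Big(1-\frac{\Omega_0^2}{|\mu|^2}\Big)\operatorname{Re}\mu.
$$

Now let $|\mu|=\Omega_0$, so that $\eta=2\operatorname{Re}\mu$ is real and at most $2\Omega_0$. For a constant real $w>\Omega_0$, the flow of (12) is a periodic group of real Möbius maps. It rotates the hyperbolic half-planes $\pm\operatorname{Im}m>0$ about the points

$$
m=\frac{\eta\pm i\sqrt{4w^2-\eta^2}}{2w}.
$$

Fix $\delta>0$, and integrate (12) backward from $m(-L)=\mu/\Omega_0$, using the two values $w=\Omega_0+\delta$ and $w=\Omega_0+\delta/2$.

If $\mu=\Omega_0$, the starting point lies on the real projective line. The flow has no fixed point there, so it reaches $-1$. If $\mu$ is not real, we alternate half-turns about the two distinct centers. Two successive half-turns form a nontrivial hyperbolic translation, so repeating them takes $m$ arbitrarily far from the centers. A final rotation, along a large hyperbolic circle, brings $m$ as close to $-1$ as we wish.

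Approximate this piecewise constant control in $L^1_{\rm loc}$ by a continuous one with $\Omega_0\le w\le\Omega_0+\delta$ and $w=\Omega_0$ for $\xi\ge-L$. Choose $f$ to agree with that of the pulse for $\xi\ge-L$. Then (22) gives (15).

At $t=0$ this solution equals the pulse for $x\ge-L$. For $x\le-L$, the monotonicity of $|f|$ in (12) gives

$$
|f|/|f_2|\le Ce^{-L\operatorname{Re}\mu}e^{x\operatorname{Re}\gamma},
$$

and the same bound holds for the pulse. The initial distance is thus at most $C\delta+Ce^{-L\operatorname{Re}\mu}$, which is arbitrarily small. ∎

**Proof of Theorem 3.** We divide space along a light ray $x=t+X$ which runs ahead of the pulse. Let $w^+=w-2i\operatorname{Re}\eta\,(P_{f_3})_{13}$. By (6), $\mathsf B(\eta,P_{f_3})u_w$ is the dark state $u_{w^+}$.

Let $P$ be the projector defining $u^0$. Since $a_3\ne0$, at $t=0$ it approaches $P_{f_3}$ exponentially as $x\to+\infty$. Given a small $\delta_1>0$, we can therefore fix $X$ so that, at $t=0$,

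$$
\|P-P_{f_3}\|_{\mathcal A[X,\infty)}+d_{[X,\infty)}(u^0,u_{w^+})\le\delta_1.
$$

Below, $C$ is independent of $X$, $\delta_1$ and $t$. The symbol $o(1)$ denotes a quantity which tends to zero with $\epsilon$ at fixed $X$, uniformly in $t\ge0$.

Apply Lemma 5(b) with $q=u_w(0)$, and evolve in time. This gives $u(t)=\mathsf B(\tilde\eta,P_{\tilde\psi})\tilde q(t)$. Initially $\tilde q$ has energy $O(\epsilon)$, and its control field is $w+o(1)$ on $x\le X$. By Lemma 1,

$$
d_{J_t}(\tilde q(t),u_w(t))=o(1),\qquad J_t=(-\infty,t+X]. \tag{23}
$$

*On the ray.* Let $\theta=\langle1-\rho_{22}\rangle$, evaluated for $\tilde q$ on $x=t+X$. By (4), $\int_0^\infty\theta\,dt=O(\epsilon)$. Normalize $|\tilde\psi(X,0)|=1$. Since $V+V^\dagger\le0$, we have $|\tilde\psi|\le1$ along the ray. The components of $\bar\partial\tilde\psi=V\tilde\psi$ read

$$
\bar\partial\tilde\psi_2=-\gamma(\tilde\eta)\tilde\psi_2+O(\sqrt\theta),\qquad
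\bar\partial\tilde\psi_j=O\big(\theta+\sqrt\theta\,|\tilde\psi_2|\big)\quad(j=1,3).
$$

Initially $|\tilde\psi_2|\le C\delta_1+o(1)$. The first equation then bounds $\tilde\psi_2$ by $C\delta_1+o(1)$ in $L^2\cap L^\infty$ along the ray. By the Cauchy–Schwarz inequality, the other two components change by $o(1)$ in total. Since $P_{f_3}$ is constant on the ray, we obtain

$$
|P_{\tilde\psi}-P_{f_3}|\le C\delta_1+o(1)\qquad\text{at }x=t+X. \tag{24}
$$

*Behind the ray.* Let $B=A(\tilde\eta;\tilde q(t))-A(\eta;u_w(t))$ on $J_t$, and $B=0$ elsewhere. By (23), $\|B\|_{\mathcal B}=o(1)$. Continue $\tilde\psi$ beyond $J_t$ as a solution of this modified equation.

Its coefficient $\tilde\alpha_2$ is nonzero. This holds at $t=0$ because $P_{\tilde\psi}$ is close to $P$, which tends to $\Pi_2$ at $-\infty$. It persists by the growth argument used for (21). By (24), also $(\tilde\alpha_1,\tilde\alpha_3)\ne0$.

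Lemma 4 therefore gives $\psi=f_2+a_1f_1+a_3f_3$, with coefficients depending on $t$, such that $\|P_{\tilde\psi}-P_\psi\|_{\mathcal A(J_t)}=o(1)$. By (24), $P_\psi$ is within $C\delta_1+o(1)$ of $P_{f_3}$ at $x=t+X$. In particular $a_3\ne0$. Lemma 2 and (23) give

$$
d_{J_t}\big(u(t),u^{(a_1,a_3)}(t)\big)=o(1).
$$

*Ahead of the ray.* At $x=t+X$ the terms $f_2$ and $a_1f_1$ are at most $C\delta_1+o(1)$ times $|a_3f_3|$. By (17), these ratios decay exponentially to the right. Hence, by Lemma 2, $u^{(a_1,a_3)}(t)$ is within $C\delta_1+o(1)$ of $u_{w^+}(t)$ on $[t+X,\infty)$. The same bound holds for $u(t)$, by Lemma 1 applied to $u$ with $\xi\ge X$.

Adding the two regions gives $d(u(t),u^{(a_1,a_3)}(t))\le C\delta_1+o(1)$. We choose first $\delta_1$ and then $\epsilon$ small. ∎

## 8. Discussion

We have determined the stability of all the matched pulses (14), which answers the question raised in Ref. [1]. The mechanism is the order of the three modes $f_2,f_1,f_3$. A slow pulse joins two neighboring modes, and a small perturbation cannot insert another between them. A fast pulse joins the two outer modes, and an arbitrarily small admixture of the middle one splits it. This resembles the decay of a pump soliton in the three-wave interaction [12].

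For real $\mu$ and a sharp line, the velocity $2\Omega_0^2/(s+2\Omega_0^2)$ singled out in Ref. [1] is exactly the stability boundary. Theorem 1 also shows that slow-light solitons remain stable while they are stopped and released, with no adiabatic assumption on the control field. The unitary mixing of the two lower levels [1] carries all the results over to a coherently prepared medium.

Our results concern orbital stability for the initial value problem in an infinite medium. We have not shown that the radiation decays or that the parameters $a(t)$ converge. At the threshold $|\mu|=\Omega_0$ we have proved instability, but have not described the fate of a general perturbation. Unequal oscillator strengths and spontaneous decay destroy the BT, and they require other methods.
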